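\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\poly}{poly}

\title{Learning circuits with few negations:\\ tight statistical query bounds and hardness of weak learning}
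\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blais, Canonne, Oliveira, Servedio and Tan showed that circuits with $t$ negations can be learned to error $\eps$ under the uniform distribution in time $n^{O(2^t\sqrt n/\eps)}$, and that $2^{\Omega(2^t\sqrt n/\eps)}$ membership queries are needed for a range of $t$ and $\eps$. We strengthen their lower bound in two ways. For statistical query algorithms, which include theirs, we recover the missing logarithm and determine the complexity up to a constant factor in the exponent, for every $t$. The resulting bound of $n^{\Omega(\sqrt n/\eps)}$ is new already for monotone functions. For arbitrary membership query algorithms, we show that hardness persists for errors exponentially close to $1/2$ as soon as one negation is allowed: error $1/2-\gamma$ costs $2^{\Omega(2^t\sqrt{n/\log(1/\gamma)})}$ queries. This is optimal up to a logarithm in the exponent, and rules out an efficient weak learner for circuits with a single negation. Both bounds come from one random function, which has enough freedom for its low-degree part to be cancelled on all the middle levels of the cube at once.
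\end{abstract}

\section{Introduction}

A Boolean function on $\cube$ is \emph{monotone} if changing an input bit from $0$ to $1$ never decreases its value. Bshouty and Tamon \cite{BT96} proved that such functions can be learned to error $\eps$ from uniform random examples in time $n^{O(\sqrt n/\eps)}$, by estimating their low-degree Fourier coefficients. On the other side, Blum, Burch and Langford \cite{BBL98} proved that constant error requires $2^{\Omega(\sqrt n)}$ membership queries. The two exponents differ by a factor of $\log n$. Monotone functions are also easy to learn \emph{weakly}: error $1/2-\Omega(\log n/\sqrt n)$ is achievable in polynomial time \cite{OW09}, and this is optimal \cite{BBL98}.

In this paper we ask whether the factor $\log n$ is necessary, and whether weak learning stays easy when a few negations are allowed. All learning is with respect to the uniform distribution, with success probability $2/3$ and arbitrary hypotheses. Boolean functions take values in $\{-1,1\}$, with $-1$ standing for false, and $\log$ is to base $2$.

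\subsection{Negations, alternations, and earlier bounds.}

Let $\cC^n_t$ be the class of functions on $\cube$ computed by circuits, of any size, with at most $t$ negation gates. A function is \emph{$k$-alternating} if its value changes at most $k$ times along every increasing chain. We use the following form of Markov's theorem \cite{Mar57}.

\begin{fact}\label{fact:markov}
Let $k=2^{t+1}-1$. Every $f\in\cC^n_t$ is $k$-alternating, and every $k$-alternating $f$ with $f(0^n)=-1$ belongs to $\cC^n_t$.
\end{fact}

Blais, Canonne, Oliveira, Servedio and Tan \cite{BCOST15} learn $\cC^n_t$ in time $n^{O(2^t\sqrt n/\eps)}$. Their main theorem is a lower bound of $2^{\Omega(2^t\sqrt n/\eps)}$ membership queries, for $t\le\frac1{28}\log n$ and $n^{-1/12}\le\eps\le 1/2-\Omega(1)$. Black \cite{Bla24} proved that $2^{\Omega(\min\{n,k\sqrt n/\eps\})}$ random examples are needed to learn, and even to test, $k$-alternating functions, for all $k$ and all $\eps$ below a small constant. Both lower bounds fall short of the algorithm by a logarithm in the exponent.

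Much less is known when $\eps$ approaches $1/2$. It was asked in \cite{BCOST15} (see also \cite{CGGKW17}) whether circuits with a single negation have an efficient weak learner. Chen, Guo, Li, Lin and Sun \cite{CGLLS24} gave a learner for $k$-alternating functions with error $1/2-1/\poly(n)$ and running time $\exp(O(k\sqrt{n\log n}))$. They also distinguish such functions from random ones, given random examples, in time $\exp(O(n^{1/3}(k\log n)^{2/3}))$. They conjectured that neither bound is tight.

The algorithms of \cite{BT96,BCOST15,CGLLS24} use their examples only to estimate averages, so they belong to the \emph{statistical query} (SQ) model of Kearns \cite{Kea98}. An SQ algorithm of \emph{complexity} $Q$ adaptively submits at most $Q$ functions $\chi\colon\cube\times\{-1,1\}\to[-1,1]$. For each it receives $\E_x[\chi(x,f(x))]$ up to an adversarial error of at most $1/Q$. Such an algorithm can be simulated with $\poly(Q)$ random examples, so the lower bounds above apply to it. Superpolynomial SQ lower bounds are known for shallow monotone formulas \cite{FLS11} and monotone DNFs \cite{FG26}, and for \emph{agnostic} learning of monotone juntas \cite{DFTWW15}. To our knowledge, no lower bound of the form $2^{\omega(\sqrt n)}$ was known for learning monotone functions to constant error, in the SQ model or otherwise.

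\subsection{Our results.}

We start with a structural result, proved in Section~\ref{sec:structure}. It gives $k$-alternating functions that low-degree polynomials cannot tell apart from a constant on any of the middle levels. We write $\E_\ell$ for the average over all $x$ of Hamming weight $|x|=\ell$.

\begin{theorem}\label{thm:structure}
There is a constant $c>0$ such that the following holds for large $n$. Let $k\ge1$ and $1\le s\le n/6$, and suppose that $D=c\min\{n,kn/s\}$ is at least $\log n$. Then there are a $k$-alternating function $f$, monotone if $k=1$, and numbers $\sigma_\ell\in[0,1/2]$, all zero if $k\geq2$, such that
\[
\big|\E_\ell[(f-\sigma_\ell)\,p]\big|\le 2^{-n/8}\,\E_\ell[p^2]^{1/2}
\]
for every level $\ell$ with $|\ell-n/2|\le s$ and every polynomial $p$ of degree at most $D$.
\end{theorem}

Our learning bounds are expressed through one quantity. For $k\ge1$ and $0<\eps<1/2$, let $\gamma=1/2-\eps$ be the \emph{advantage} and put
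\[
\Delta=\Delta(n,k,\eps)=
\begin{cases}
\min\{n,\;k\sqrt n/\eps\} & \text{if }\eps\le1/4,\\[2pt]
\min\{n,\;k\sqrt{n/\log(1/\gamma)}\} & \text{if }\eps>1/4\text{ and }k\ge2,\\[2pt]
\gamma\sqrt n & \text{if }\eps>1/4\text{ and }k=1.
\end{cases}
\]
We assume that, for a sufficiently large absolute constant $C$,
\begin{equation}\label{eq:range}
\Delta\ge C\log(n/\gamma).
\end{equation}
For large $n$ this holds for all $k$ and all $\eps\le1/4$. For $2\le k\le n$ it holds down to $\gamma=2^{-\Omega((k^2n)^{1/3})}$, and for $k=1$ down to $\gamma=O(\log n/\sqrt n)$. All implied constants below are absolute. Our main result is the following.

\begin{theorem}\label{thm:sq}
Assume \eqref{eq:range}. The SQ complexity of learning $k$-alternating functions to error $\eps$ is $(2n/\Delta)^{\Theta(\Delta)}$. The same holds for $\cC^n_t$ with $k=2^{t+1}-1$.
\end{theorem}

In particular, when $\eps\le 1/4$ and $2^t/\eps\le n^{0.49}$, the SQ complexity of learning $\cC_t^n$ is
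\[
n^{\Theta(2^t\sqrt n/\eps)}.
\]
So the algorithms of \cite{BT96,BCOST15} are optimal in their model, logarithm included. For $\gamma=1/\poly(n)$ and $2\le k\le n^{0.49}$ the complexity is $\exp(\Theta(k\sqrt{n\log n}))$, so the same is true of the weak learner of \cite{CGLLS24}.

Our second lower bound places no restriction on the algorithm.

\begin{theorem}\label{thm:mq}
Assume \eqref{eq:range}. Learning $k$-alternating functions to error $\eps$ requires $2^{\Omega(\Delta)}$ membership queries. The same holds for $\cC^n_t$ with $k=2^{t+1}-1$.
\end{theorem}

This contains the main theorem of \cite{BCOST15}, and by Theorem~\ref{thm:sq} it is tight up to the factor $\log(2n/\Delta)$ in the exponent. For small $\eps$ the bound was known for random examples \cite{Bla24}, and for $k=1$ and $\eps>1/4$ it is essentially that of \cite{BBL98}. The new case is $k\geq2$ with $\gamma\to0$, which answers the question about a single negation.

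\begin{corollary}\label{cor:one}
Learning $\cC^n_1$ with advantage $1/\poly(n)$ requires $2^{\Omega(\sqrt{n/\log n})}$ membership queries. For some constant $c>0$, even advantage $2^{-cn^{1/3}}$ requires $2^{\Omega(n^{1/3})}$ membership queries.
\end{corollary}

The same arguments show that the distinguisher of \cite{CGLLS24} is nearly optimal in general, and optimal among SQ algorithms.

\begin{theorem}\label{thm:dist}
Let $n$ be large.
\begin{enumerate}
\item[(i)] For $2\le k\le n$ there is a distribution on $k$-alternating functions such that distinguishing it from a uniformly random function, with constant advantage, requires $2^{\Omega((k^2n)^{1/3})}$ random examples.
\item[(ii)] For $2\le k\le n^{0.9}$ there is a distribution on $k$-alternating functions such that distinguishing its labels from fair coin flips, with constant advantage, requires SQ complexity $\exp(\Omega(n^{1/3}(k\log n)^{2/3}))$.
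\end{enumerate}
\end{theorem}

We do not close the logarithmic gap for membership queries. For $\eps\le1/4$, any improvement of Theorem~\ref{thm:mq} by an unbounded factor in the exponent would disprove the Fourier entropy--influence conjecture (Remark~\ref{rem:fei}). We also make no claim that our hard functions have small circuits.

The construction is a variant of Talagrand's random DNF \cite{Tal96}, which also underlies the bounds of \cite{BBL98,BCOST15,Bla24}. We give every possible term a random real label. This makes the distribution of the function at each point explicit, so that it can be exactly balanced when $k\geq 2$. It also leaves a set of points, spread over all the middle levels, at which the function may be changed at will. The low-degree part of the function is exponentially small, but still far too large for Theorem~\ref{thm:sq}, and we use the free points to cancel it. Passing from small low-degree weight to vanishing moments by hypercontractivity, and the duality between such moments and $L^1$ approximation, are ideas of Dachman-Soled, Feldman, Tan, Wan and Wimmer \cite{DFTWW15}. Their corrected function need not be monotone, and their lower bound is for agnostic learning. Our correction stays inside the class.

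\section{Structural facts about alternating functions on slices}\label{sec:structure}

Throughout, $n$ is larger than an absolute constant, as \eqref{eq:range} guarantees. We identify $x\in\cube$ with a subset of $[n]$.

\subsection{Polynomials on a slice.}

The \emph{slice} at level $\ell$ is $\{x:|x|=\ell\}$, and $\mu_\ell=\binom n\ell2^{-n}$ is its measure. For real $s\ge1$ let $J(s)=\{\ell\in\mathbb Z:|\ell-n/2|\le s\}$. This set has at least $s$ elements. Hoeffding's inequality and the bound $\binom n\ell\ge 2^{nH(\ell/n)}/\sqrt{2n}$, where $H$ is the binary entropy, give
\begin{equation}\label{eq:binom}
\Pr[|x|\notin J(s)]\le2e^{-2s^2/n},\qquad
\mu_\ell\ge\frac{e^{-4(\ell-n/2)^2/n}}{\sqrt{2n}}\quad(0<\ell<n).
\end{equation}
In particular $\mu_\ell\ge1/(80\sqrt n)$ for $\ell\in J(\sqrt n)$.

Fix a level $n/3\le\ell\le2n/3$, and take norms and inner products with respect to $\E_\ell$. For $m\le n/3$, let $\cP_m$ be the space of restrictions to the slice of polynomials of degree at most $m$, and let $\Pi_m$ be the orthogonal projection onto it. Let $\cL g=\sum_{i<j}(g-g\circ(i\,j))$, where $(i\,j)$ swaps two coordinates. We need two standard facts; see \cite{Fil16}.

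\begin{fact}\label{fact:slice}
The real functions on the slice are the orthogonal sum of spaces $\cE_j$, $0\le j\le\min\{\ell,n-\ell\}$. These are pairwise inequivalent, absolutely irreducible representations of $S_n$, with $\dim\cE_j=\binom nj-\binom n{j-1}$. The operator $\cL$ acts on $\cE_j$ as multiplication by $j(n+1-j)$. Moreover $\cP_m=\cE_0\oplus\dots\oplus\cE_m$, so that $\dim\cP_m=\binom nm$.
\end{fact}

\begin{fact}[Hypercontractivity \cite{LY98,DS96}]
There is an absolute constant $t_0>0$ such that $\|e^{-t_0\cL/n}g\|_4\le\|g\|_2$ for every function $g$ on a slice with $n/3\le\ell\le2n/3$.
\end{fact}

The eigenvalues of $\cL/n$ on $\cP_m$ are at most $m$. Hence, with $B=e^{t_0}$,
\begin{equation}\label{eq:hyper}
\|p\|_4\le B^m\|p\|_2\qquad\text{for all }p\in\cP_m .
\end{equation}

\subsection{A random $k$-alternating function.}

Fix $k\geq 1$. Define $G(v)=\max\{0,\min\{k,\lfloor2v\rfloor\}\}$ and $\Phi(v)=(-1)^{G(v)+1}$ for $v\in[-\infty,\infty]$. If $V$ is a nondecreasing function on the cube, then $G\circ V$ is nondecreasing with values in $\{0,\dots,k\}$, so $\Phi\circ V$ is $k$-alternating.

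\begin{definition}
A \emph{frame} consists of an integer $1\le w\le n/6$, a nonempty interval of levels $J\subseteq[n/3,2n/3]$, and \emph{offsets} $(a_\ell)_{\ell\in J}$ in $[-\frac14,\frac k2-\frac14]$ such that
\[
a_{\ell+1}=a_\ell+2\eta,\qquad\text{where }\eta=3w/n\le1/2.
\]
We also write $\lambda=(2/3)^w$.
\end{definition}

Fix a frame. Give each $w$-element set $T\subseteq[n]$ an independent uniform label $u_T\in[0,1]$. For $|x|=\ell\in J$ put $N_\ell=\binom\ell w$ and
\[
U(x)=\Big(\max_{T\subseteq x}u_T\Big)^{N_\ell},\qquad V(x)=U(x)+a_\ell .
\]
Set $V=-\infty$ on the levels below $J$ and $V=+\infty$ on the levels above. Our random function is
\[
F_u=\Phi\circ V .
\]
Each $U(x)$ is uniform on $[0,1]$. So the \emph{profile} $\sigma(x)=\E_u F_u(x)$ depends only on the level of $x$, and we denote its values by $\sigma_\ell$. Outside $J$ we have $F_u=\sigma=\pm1$. For $\ell\in J$ we have $\sigma_\ell=\int_0^1\Phi(a_\ell+z)\,dz$. On $[0,\frac{k+1}2)$ the function $\Phi$ is a square wave of period $1$, and for $k=1$ it is the sign of $v-\frac12$. Therefore, for $\ell\in J$,
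\begin{equation}\label{eq:profile}
\sigma_\ell=0\quad\text{if }0\le a_\ell\le\tfrac{k-1}2,\qquad\qquad \sigma_\ell=2a_\ell\quad\text{if }k=1 .
\end{equation}

The \emph{standard frame of radius $s$}, for $1\le s\le n/6$, is given by
\begin{equation}\label{eq:standard}
J=J(s),\qquad w=\Big\lfloor\min\Big\{\frac n6,\frac{kn}{48s}\Big\}\Big\rfloor,\qquad a_\ell=2\eta(\ell-\min J),
\end{equation}
provided that $w\geq1$. Its offsets lie in $[0,4\eta s]\subseteq[0,k/4]$, so it is a frame. By \eqref{eq:profile}, on $J$ it has $\sigma_\ell=0$ if $k\ge2$, and $0\le\sigma_\ell\le1/2$ if $k=1$.

We next define the points at which $F_u$ can be changed. For $\ell\in J$ let $j_\ell=\max\{1,\lceil2a_\ell+\frac12\rceil\}$ and $\theta_\ell=j_\ell/2-a_\ell$. The bounds on the offsets give $1\le j_\ell\le k$ and $\frac14\le\theta_\ell\le\frac34$. The \emph{free set} is
\[
R=\big\{x:\ |x|\in J,\ \big|U(x)-\theta_{|x|}\big|<\eta/2\big\}.
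\]

\begin{lemma}\label{lem:free}
For every choice of labels, every Boolean function $f$ that agrees with $F_u$ outside $R$ is $k$-alternating and has $f(0^n)=-1$. In particular this holds for $F_u$.
\end{lemma}

\begin{proof}
Let $x\subset y$ lie on levels $\ell,\ell+1\in J$. Write $N_{\ell+1}/N_\ell=1+\delta$, so that $\delta=w/(\ell+1-w)\le2\eta$. The largest label inside $y$ is at least the largest label inside $x$. Also $z-z^{1+\delta}\le\delta z\ln(1/z)\le\delta/e$ for $0< z\le 1$. Hence
\[
U(y)\ge U(x)^{1+\delta}\ge U(x)-\eta,\qquad\text{and so}\qquad V(y)\ge V(x)+\eta .
\]
It follows that every $V'$ obtained by changing the finite values of $V$ by at most $\eta/2$ is nondecreasing.

If $x\in R$ is on level $\ell$, then $|V(x)-j_\ell/2|<\eta/2\le1/4$. So $G(V(x)-\eta/2)=j_\ell-1$ and $G(V(x)+\eta/2)=j_\ell$. One of the two choices $V'(x)=V(x)\pm\eta/2$ therefore gives $\Phi(V'(x))=f(x)$. Taking $V'=V$ outside $R$, we get $f=\Phi\circ V'$ with $V'$ nondecreasing and $V'(0^n)=-\infty$.
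\end{proof}

Each label affects only a small part of a slice. Indeed, for $\ell\in J$ and any $T$,
\begin{equation}\label{eq:small}
\Pr_{|x|=\ell}[T\subseteq x]=\frac{N_\ell}{\binom nw}\le(\ell/n)^w\le\lambda .
\end{equation}
This has the following consequence.

\begin{lemma}\label{lem:variance}
Let $\ell\in J$, let $\psi\colon[0,1]\to[-1,1]$ be measurable, and put $g(x)=\psi(U(x))-\int_0^1\psi$ on the slice at level $\ell$. Then
\begin{enumerate}
\item[(i)] $\E_u\ip hg^2\le4\lambda$ for every fixed $h$ with $|h|\le1$;
\item[(ii)] $\E_u\|\Pi_mg\|_2^2\le4B^{2m}\sqrt\lambda$ for every $m\le n/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g^T$ be obtained from $g$ by resampling $u_T$, and let $g_T=g-g^T$. Since $\E_ug=0$, the Efron--Stein inequality \cite{ES81}, applied to each coordinate, gives
\[
\E\|Ag\|^2\le\tfrac12\sum_T\E\|Ag_T\|^2
\]
for every linear map $A$ into a Euclidean space.

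The function $g_T$ is supported on $\{x:T\subseteq x\}$. For such an $x$, consider the $N_\ell$ labels inside $x$ together with the new label of $T$. We have $g_T(x)=0$ unless the largest of these is one of the two labels of $T$, which has probability $2/(N_\ell+1)$. As $|g_T|\le2$,
\[
\sum_T\E\|g_T\|_2^2\le N_\ell\cdot4\cdot\frac2{N_\ell+1}\le8 .
\]
By \eqref{eq:small} and Cauchy--Schwarz, $\ip h{g_T}^2\le\lambda\|g_T\|_2^2$, which gives (i). For $p\in\cP_m$ with $\|p\|_2=1$, H\"older's inequality, \eqref{eq:small} and \eqref{eq:hyper} give
\[
|\ip p{g_T}|\le\|p\|_4\,\lambda^{1/4}\|g_T\|_2\le B^m\lambda^{1/4}\|g_T\|_2 .
\]
So $\|\Pi_mg_T\|_2^2\le B^{2m}\sqrt\lambda\,\|g_T\|_2^2$, which gives (ii).
\end{proof}

\subsection{Cancelling the low-degree part.}

Fix a constant $0<c_1\le1/20$ with $B^{8c_1}\le(3/2)^{1/4}$.

\begin{proposition}\label{prop:cancel}
Take a frame with $w\ge30\log n$, and let $d=\lfloor c_1w\rfloor$. There is a $k$-alternating function $f$ with $f(0^n)=-1$ that equals $\sigma$ on the levels outside $J$ and satisfies, on every level $\ell\in J$,
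\[
\|\Pi_d(f-\sigma_\ell)\|_2^2\le2^{-n/4}\le\binom nd^{-1}.
\]
\end{proposition}

\begin{proof}
On each level $\ell\in J$ consider the functions
\[
g_1=F_u\cdot(1-\ind_R)-\sigma_\ell,\qquad g_2=\ind_R-\eta .
\]
The interval $(\theta_\ell-\eta/2,\theta_\ell+\eta/2)$ lies in $[0,1]$, and $z\mapsto\Phi(a_\ell+z)$ takes opposite constant values on its two halves. So $g_1$ and $g_2$ both have the form required in Lemma~\ref{lem:variance}. Sum part (ii) of that lemma, with $m=2d$, over both functions and the at most $n$ levels in $J$. This shows that for some choice of labels,
\[
\|\Pi_{2d}\,g_1\|_2,\ \|\Pi_{2d}\,g_2\|_2\le\rho\quad\text{on every level in }J,\qquad\text{where }\rho^2=8nB^{4d}\sqrt\lambda .
\]
Fix these labels. We have $8n^4\le(3/2)^{w/4}$ and $B^{8d}\le(3/2)^{w/4}$, so $\rho^2B^{4d}\le n^{-3}$. Since $\eta/2\ge1/n$, this gives
\begin{equation}\label{eq:rho}
\rho\le(\eta/2)^{3/2}B^{-2d}.
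\end{equation}
From now on we work on one level $\ell\in J$.

We first show that no low-degree polynomial is too small on $R$. Let $p\in\cP_d$ with $\|p\|_2=1$. Then $p^2\in\cP_{2d}$, and $\|p^2\|_2\le B^{2d}$ by \eqref{eq:hyper}. By \eqref{eq:rho},
\[
\E_\ell[p^2\ind_R]=\eta+\ip{p^2}{g_2}\ge\eta-\rho B^{2d}\ge\eta/2 .
\]
H\"older's inequality gives $\E_\ell[p^2\ind_R]\le\E_\ell[|p|\ind_R]^{2/3}\,\E_\ell[p^4]^{1/3}$. Therefore
\begin{equation}\label{eq:dual}
\E_\ell[|p|\ind_R]\ge(\eta/2)^{3/2}B^{-2d}\ge\rho\ge|\ip p{g_1}| .
\end{equation}

Now let $Z$ be the set of functions $\zeta$ on the slice that vanish outside $R$ and satisfy $|\zeta|\le1$. The set $\Pi_dZ\subseteq\cP_d$ is compact and convex, and for $p\in\cP_d$ the maximum of $\ip p\cdot$ over it is $\E_\ell[|p|\ind_R]$. By \eqref{eq:dual}, no hyperplane separates $-\Pi_dg_1$ from $\Pi_dZ$. So the polytope
\[
\{\zeta\in Z:\ \Pi_d(g_1+\zeta)=0\}
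\]
is nonempty. It is the intersection of a cube with $\binom nd$ hyperplanes. Hence a vertex $\zeta$ of it takes values in $\{-1,1\}$ at all but at most $\binom nd$ points of $R$.

Define $f=F_u$ outside $R$, and on $R$ let $f(x)$ be a value in $\{-1,1\}$ nearest to $\zeta(x)$. Then $f-\sigma_\ell$ differs from $g_1+\zeta$ at no more than $\binom nd$ points, by at most $1$ at each. Since $d\le n/100$, we have $\binom nd\le2^{0.081n}$, while $\binom n\ell\ge2^{n/3}$. Thus
\[
\|\Pi_d(f-\sigma_\ell)\|_2^2\le\binom nd\Big/\binom n\ell\le2^{-n/4}\le\binom nd^{-1}.
\]
Do this on every level in $J$, and put $f=F_u$ on the other levels. Lemma~\ref{lem:free} applies to the resulting function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $c=c_1/3000$. The standard frame of radius $s$ has $w\ge\frac1{100}\min\{n,kn/s\}=30D/c_1$. So $w\ge30\log n$ and $d\ge D$, and Proposition~\ref{prop:cancel} gives the function $f$.
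\end{proof}

\section{Learning circuits with few negations}

By Fact~\ref{fact:markov}, an algorithm for $k$-alternating functions with $k=2^{t+1}-1$ learns $\cC^n_t$. All our hard functions satisfy $f(0^n)=-1$, so for this $k$ they lie in $\cC_t^n$. It therefore suffices to treat $k$-alternating functions.

\subsection{A learning algorithm for every accuracy.}

Here we prove the upper bound in Theorem~\ref{thm:sq}. For $\eps\le1/4$ it is the algorithm of \cite{BCOST15}. For small advantage we use the slice-by-slice method of \cite{CGLLS24}, adapted to a general $\gamma$. We repeatedly use the fact that there are $(2n/\Delta)^{O(\Delta)}$ subsets of $[n]$ of size $O(\Delta)$.

\paragraph{Error at most $1/2-2^{-10}$.}
Suppose first that $\eps\le1/4$. We may assume $\eps\ge2^{-n-1}$, since any error below $2^{-n}$ is zero. A $k$-alternating function has total influence at most $k\sqrt n$ \cite{BCOST15}, so its Fourier weight above degree $2k\sqrt n/\eps$ is at most $\eps/2$. The Low-Degree Algorithm \cite{LMN93} estimates the remaining coefficients with total squared error $\eps/2$. Its SQ complexity is polynomial in their number and in $1/\eps$, which is $(2n/\Delta)^{O(\Delta)}$.

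If $\eps>1/4$ and either $\gamma\ge2^{-10}$ or $\Delta=\Omega(n)$, then $\Delta(n,k,1/4)=O(\Delta)$, and we simply learn to error $1/4$.

\paragraph{Small advantage.}
Let $\gamma<2^{-10}$. Write $b_\ell$ for the fraction of edges between levels $\ell$ and $\ell+1$ on which $f$ changes value. A uniformly random maximal chain contains a uniformly random edge between each pair of consecutive levels, so $\sum_\ell b_\ell\le k$.

\begin{lemma}[cf.\ \cite{CGLLS24}]\label{lem:tail}
On a level $n/3\le\ell\le2n/3$ we have $\|f-\Pi_df\|_2^2\le2nb_\ell/d$ for all $1\le d\le n/3$.
\end{lemma}

\begin{proof}
Let $x,x'$ be a random pair on the slice at Hamming distance $2$. Both $(x,x\cup x')$ and $(x',x\cup x')$ are uniform edges, so $\Pr[f(x)\ne f(x')]\le2b_\ell$. Hence
\[
\ip f{\cL f}=2\ell(n-\ell)\Pr[f(x)\ne f(x')]\le n^2b_\ell .
\]
The eigenvalues of $\cL$ on the orthogonal complement of $\cP_d$ are at least $dn/2$.
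\end{proof}

Set
\[
(s,K)=\Big(\sqrt{n\ln(1/\gamma)/8},\ k\Big)\ \text{ if }k\ge2,\qquad (s,K)=(\sqrt n,\ 150\gamma)\ \text{ if }k=1,
\]
and $d=\lceil64nK/s\rceil$. By \eqref{eq:range}, $s\le n/6$. We may assume that $\Delta<n$ and $d\le n/3$, as otherwise $\Delta=\Omega(n)$. Then $d=O(\Delta)$. The algorithm has two steps.
\begin{enumerate}
\item For each $\ell\in J(s)$, find $g_\ell\in\cP_d$ within $L^2$ distance $1/4$ of $\Pi_df$ on that slice, and let $h_\ell$ be the sign of $g_\ell$. On every other level let $h_\ell=1$.
\item For each $\ell$, estimate $\alpha_\ell=\mu_\ell\E_\ell[fh_\ell]$ to within $\gamma/(2n+2)$, and multiply $h_\ell$ by the sign of the estimate. Output the function $h$ whose restrictions to the slices are the $h_\ell$.
\end{enumerate}

For the first step, let $p_1,\dots,p_M$ be an orthonormal basis of $\cP_d$, where $M=\binom nd$. The sum $\sum_ip_i(x)^2$ does not depend on the basis, so it is invariant under $S_n$ and equals $M$. Thus $y\,p_i(x)\ind[|x|=\ell]/\sqrt M$ is a valid query, and tolerance $\mu_\ell/(4M)$ suffices. Since $\mu_\ell=\Omega(\sqrt{\gamma/n})$ on $J(s)$ by \eqref{eq:binom}, the total complexity is $\poly(M,n/\gamma)=(2n/\Delta)^{O(\Delta)}$.

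The output satisfies $\E[fh]\ge\sum_\ell|\alpha_\ell|-\gamma$, so it is enough to show that $\sum_\ell|\alpha_\ell|\ge3\gamma$. Suppose first that $\sum_{\ell\in J(s)}b_\ell\le K$, which always holds when $k\geq 2$. Then at least $s/2$ levels in $J(s)$ have $b_\ell\le2K/s$. On each of them, Lemma~\ref{lem:tail} gives $\|f-g_\ell\|_2^2\le\frac1{16}+\frac1{16}$, so $\alpha_\ell\ge\frac34\mu_\ell$. By \eqref{eq:binom}, these levels have total measure at least $\sqrt{\gamma\ln(1/\gamma)}/8$ if $k\ge2$, and at least $1/160$ if $k=1$. Both quantities are at least $4\gamma$, as required.

In the remaining case $k=1$, so $f$ or $-f$ is monotone, say $f$. The means $\E_\ell f$ are nondecreasing, and $b_\ell=(\E_{\ell+1}f-\E_\ell f)/2$. Since $\sum_{\ell\in J(s)}b_\ell>150\gamma$, either $\E_\ell f\ge150\gamma$ on all levels above $J(s)$, or $\E_\ell f\le-150\gamma$ on all levels below. Each of these two tails has measure at least $1/50$ by the central limit theorem. So again $\sum_\ell|\alpha_\ell|\ge3\gamma$. \qed

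\subsection{Lower bounds for learning.}

From here on, inner products and norms without a specified level are over the whole cube. Given a frame with profile $\sigma$, put
\[
\eps^*=\tfrac12(1-\|\sigma\|_1).
\]
For any Boolean functions $f$ and $h$,
\begin{equation}\label{eq:error}
\Pr[h\ne f]=\tfrac12(1-\ip hf)\ge\eps^*-\tfrac12|\ip h{f-\sigma}| .
\end{equation}
So to get error below $\eps^*$, a learner must find a hypothesis that correlates with $f-\sigma$. The next two propositions say that this is hard. The lemma after them supplies the frames. We first state all three and deduce the theorems.

\begin{proposition}\label{prop:sq}
Take a frame with $w\ge30\log n$, let $f$ and $d$ be as in Proposition~\ref{prop:cancel}, and let $M=\binom nd$. For a uniformly random permutation $\pi$ of the coordinates and any fixed $\phi\colon\cube\to[-1,1]$,
\[
\E_\pi\ip\phi{f\circ\pi-\sigma}^2\le5n/M .
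\]
Consequently, for $\eps<\eps^*$, an SQ algorithm of complexity $Q$ that learns all the functions $f\circ\pi$ to error $\eps$ satisfies $Q^3\ge M/(10n)-(\eps^*-\eps)^{-2}$.
\end{proposition}

\begin{proposition}\label{prop:mq}
Take any frame. If an algorithm makes at most $q$ membership queries to $F_u$ and outputs a Boolean function $h$, then
\[
\E\,|\ip h{F_u-\sigma}|\le10q\lambda+2\sqrt\lambda ,
\]
where the expectation is over the labels and the algorithm's coins.
\end{proposition}

\begin{lemma}\label{lem:param}
There is a constant $c_2>0$ such that, whenever \eqref{eq:range} holds with $C$ large enough, some frame has $w\ge c_2\Delta$ and $\eps^*-\eps\ge\gamma/n$.
\end{lemma}

Lemma~\ref{lem:param} is a calculation, given in Appendix~\ref{app:param}. The constant $c_2$ does not depend on $C$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sq}]
Use the frame from Lemma~\ref{lem:param}. For large $C$ we have $w\ge30\log n$, and $c_3\Delta\le d\le n/100$ for an absolute constant $0<c_3\le1/2$. The function $(n/z)^z$ increases on $(0,n/e]$, so
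\[
M\ge(n/d)^d\ge(2n/\Delta)^{c_3\Delta}.
\]
By \eqref{eq:range}, $n/\gamma\le2^{\Delta/C}\le M^{1/10}$ for large $C$. Each $f\circ\pi$ is $k$-alternating, so Proposition~\ref{prop:sq} gives $Q^3\ge M^{9/10}/10-M^{1/5}\ge M^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mq}]
Use the same frame, and let $\kappa=\eps^*-\eps$. Then $\kappa\ge2^{-\Delta/C}$ and $\lambda\le(2/3)^{c_2\Delta}$. So for large $C$ we have $\kappa\ge\lambda^{1/4}$ and $2\sqrt\lambda\le\kappa/3$. By \eqref{eq:error}, a successful learner has $|\ip h{F_u-\sigma}|\ge2\kappa$ with probability at least $2/3$. Proposition~\ref{prop:mq} gives $4\kappa/3\le10q\lambda+\kappa/3$. Hence $q\ge\lambda^{-3/4}/10=2^{\Omega(\Delta)}$.
\end{proof}

Corollary~\ref{cor:one} is the case $t=1$, $k=3$. Theorem~\ref{thm:dist} is deduced in Appendix~\ref{app:dist}.

\subsubsection{Proofs.}

\paragraph{Overview of the arguments.}
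For statistical queries, $f-\sigma$ lies almost entirely in representations of $S_n$ of dimension at least $M/n$. A random permutation of it is therefore nearly orthogonal to any fixed query, and the oracle can answer as if the target were $\sigma$. This last step is the usual one in SQ lower bounds \cite{Kea98,BFJKMR94}. Randomly permuting a function with matched moments is also the approach taken for monotone DNFs in \cite{FG26}.

For membership queries we give the learner information about the underlying terms, as in \cite{BBL98}. We then resample everything it has seen, as in \cite{OSSS05}, and show that the function barely changes.

\paragraph{Hardness for statistical queries.}

\begin{proof}[Proof of Proposition~\ref{prop:sq}]
Fix a level $\ell\in J$, and let $g=f-\sigma_\ell$ on that slice. Write $g_j$ and $\phi_j$ for the components of $g$ and $\phi$ in $\cE_j$. By Fact~\ref{fact:slice} and Schur's orthogonality relations,
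\[
\E_\pi\big(\E_\ell[\phi\cdot(g\circ\pi)]\big)^2=\sum_j\frac{\|\phi_j\|_2^2\,\|g_j\|_2^2}{\dim\cE_j}.
\]
The terms with $j\le d$ contribute at most $\|\Pi_dg\|_2^2\le1/M$. For $d<j\le n/2$,
\[
\dim\cE_j=\binom nj\frac{n-2j+1}{n-j+1}\ge\frac Mn .
\]
Since $\|g\|_2\le2$, the other terms contribute at most $4n/M$. On the levels outside $J$ we have $f\circ\pi=\sigma$. Averaging over the levels and using convexity proves the first claim.

Every query can be written as $\chi(x,y)=\phi'(x)+y\phi(x)$ with $|\phi|\le1$. Call $\E\phi'+\ip\phi\sigma$ its \emph{default answer}. For the target $f\circ\pi$, the default answer differs from the true value by $|\ip\phi{f\circ\pi-\sigma}|$. Consider the oracle that returns the default answer when this is at most $1/Q$, and the true value otherwise.

Fix the algorithm's coins, and run it on default answers for at most $Q$ queries. This produces queries and a hypothesis $h$ (arbitrary if the run does not finish) that do not depend on $\pi$. By the first claim and Markov's inequality, the real run departs from this one with probability at most $Q\cdot5nQ^2/M$. By \eqref{eq:error}, $h$ has error at most $\eps$ with probability at most $5n/(M(\eps^*-\eps)^2)$. After averaging over the coins,
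\[
\frac23\le\frac{5n}M\Big(Q^3+(\eps^*-\eps)^{-2}\Big),
\]
which gives the second claim.
\end{proof}

\paragraph{Hardness for membership queries.}

\begin{proof}[Proof of Proposition~\ref{prop:mq}]
Fix the algorithm's coins. When it queries a point $x$ with $|x|\in J$, reveal the labels of all $T\subseteq x$. These determine the answer. Queries on other levels have fixed answers and reveal nothing. Let $\cS$ be the family of sets revealed by the end. By \eqref{eq:small},
\[
|\cS|\le q\lambda\binom nw .
\]
The algorithm reads independent variables adaptively, which has two consequences. Given the transcript, the unrevealed labels are independent and uniform. Also, the event $T\in\cS$ is independent of $u_T$, because the run does not depend on $u_T$ until $T$ is revealed.

Obtain $u'$ from $u$ by replacing the revealed labels with fresh ones. Then $u'$ is a uniform labelling that is independent of the transcript, and hence of $h$. Applying Lemma~\ref{lem:variance}(i) on each level in $J$ gives
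\begin{equation}\label{eq:fresh}
\E\,|\ip h{F_{u'}-\sigma}|\le2\sqrt\lambda .
\end{equation}

It remains to compare $F_u$ with $F_{u'}$. They agree on the levels outside $J$. Fix $y$ with $|y|=\ell\in J$, write $N=N_\ell$, and let $r(y)$ be the fraction of the $w$-subsets of $y$ that belong to $\cS$. If $F_u(y)\ne F_{u'}(y)$, then under $u$ or under $u'$ the largest label inside $y$ belongs to a set in $\cS$. Under $u'$ this has probability $\E\,r(y)$, by independence.

For $u$, first note that $\Pr[r(y)>1/2]\le2\E\,r(y)$. Given a transcript with $r(y)\le1/2$, at least $N/2$ labels inside $y$ are unrevealed. A revealed label $u_T$ exceeds all of them with conditional probability at most $u_T^{N/2}$. So these transcripts contribute at most
\[
\sum_{T\subseteq y}\E\Big[\ind[T\in\cS]\,u_T^{N/2}\Big]
=\sum_{T\subseteq y}\frac{\Pr[T\in\cS]}{N/2+1}\le2\E\,r(y).
\]
Altogether, $\Pr[F_u(y)\ne F_{u'}(y)]\le5\E\,r(y)$.

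A random $w$-subset of a random point of the slice is a uniform $w$-subset of $[n]$. So the average of $r(y)$ over the slice is $|\cS|/\binom nw\le q\lambda$. Hence $\E\|F_u-F_{u'}\|_1\le10q\lambda$, which together with \eqref{eq:fresh} completes the proof.
\end{proof}

\begin{remark}[On the logarithm for membership queries]\label{rem:fei}
The Fourier entropy--influence conjecture \cite{FK96} asserts that $\sum_S\hat f(S)^2\log(1/\hat f(S)^2)$ is at most a constant times the total influence of $f$, for every Boolean $f$. If it holds, then by Markov's inequality all but $\eps/2$ of the Fourier weight of a $k$-alternating function lies on $2^{O(k\sqrt n/\eps)}$ coefficients. The algorithm of Kushilevitz and Mansour \cite{KM93} would then learn with $2^{O(\Delta)}$ membership queries for $\eps\le1/4$, and Theorem~\ref{thm:mq} would be tight there. The extra factor in Theorem~\ref{thm:sq} does not come from a lack of information: the hard class has at most $n!$ members, so $O(n\log n/\eps)$ random examples suffice to learn it given unlimited time.
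\end{remark}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:param}.}\label{app:param}

For the standard frame \eqref{eq:standard}, the profile computed in Section~\ref{sec:structure} gives
\[
\eps^*=\tfrac12\Pr[|x|\in J(s)]\ \text{ if }k\ge2,\qquad \eps^*\ge\tfrac14\Pr[|x|\in J(s)]\ \text{ if }k=1 .
\]
In each case below, $w$ is the integer part of a quantity that is $\Omega(\Delta)$. Since $\Delta\ge C$, rounding costs at most a factor of $2$.

\paragraph{Case 1: $\eps\le1/640$.}
Take the standard frame of radius $s=\max\{1,640\eps\sqrt n\}\le\sqrt n$. By \eqref{eq:binom}, $\eps^*\ge s/(320\sqrt n)\ge2\eps$. So $\eps^*-\eps\ge\eps^*/2\ge1/(640\sqrt n)\ge\gamma/n$. Also $w=\Omega(\min\{n,k\sqrt n/\eps\})=\Omega(\Delta)$.

\paragraph{Case 2: $\eps>1/640$ and $k\ge2$.}
Take the standard frame of radius $s=\sqrt{n\ln(2/\gamma)/2}$. This is at most $n/6$, because $C\log(n/\gamma)\le\Delta\le n$. By \eqref{eq:binom}, $\eps^*\ge(1-\gamma)/2$, so $\eps^*-\eps\ge\gamma/2$. Also $w=\Omega(\min\{n,k\sqrt{n/\log(1/\gamma)}\})$. This is $\Omega(\Delta)$ by definition if $\eps>1/4$, and because $\eps$ and $\gamma$ are both $\Theta(1)$ otherwise.

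\paragraph{Case 3: $\eps>1/640$ and $k=1$.}
Here $\Delta=\Theta(\gamma\sqrt n)$. Take
\[
w=\lfloor\gamma\sqrt n/24\rfloor,\qquad s=\frac1{8\eta}=\frac n{24w},\qquad J=J(s),\qquad a_\ell=2\eta(\ell-n/2).
\]
Then $1\le s\le n/6$ and $|a_\ell|\le1/4$ on $J$, so this is a frame. We have $|\sigma_\ell|\le8\eta|\ell-n/2|$ on every level: on $J$ by \eqref{eq:profile}, and outside $J$ because the right side exceeds $1$. The mean distance of $|x|$ from $n/2$ is at most $\sqrt n/2$, so
\[
\|\sigma\|_1\le4\eta\sqrt n=12w/\sqrt n\le\gamma/2 .
\]
Hence $\eps^*-\eps\ge3\gamma/4$. \qed

\subsection{Proof of Theorem~\ref{thm:dist}.}\label{app:dist}

(i) Let $X=(k^2n)^{1/3}\le n$, and take the standard frame of radius $s=(kn^2)^{1/3}/6$. Then $w=\lfloor X/8\rfloor$, and $\|\sigma\|_1\le2e^{-X/18}$ by \eqref{eq:binom}. Draw $q$ uniform examples labelled by $F_u$. For $i\le q$, let $h_i(x)$ be the sign of the conditional expectation of $F_u(x)$ given the first $i-1$ examples. Given those examples and the $i$th point, the expected total variation distance of the $i$th label from a fair coin is $\frac12\E\ip{h_i}{F_u}$.

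The function $h_i$ is computed with fewer than $q$ membership queries, so Proposition~\ref{prop:mq} gives
\[
\E\ip{h_i}{F_u}\le\|\sigma\|_1+10q\lambda+2\sqrt\lambda .
\]
Summing over $i$, the whole sample is within total variation distance $q^2\,2^{-\Omega(X)}$ of a sample with independent fair labels. The latter is within $q^22^{-n}$ of a sample labelled by a uniformly random function. Constant advantage thus requires $q=2^{\Omega(X)}$.

(ii) Let $Y=n^{1/3}(k\log n)^{2/3}$, and take the standard frame of radius $s=(kn^2\log n)^{1/3}\le n/6$. Then $\|\sigma\|_1\le2e^{-2Y}$ and $w=\Theta(Y/\log n)$. In particular $30\log n\le w\le n^{14/15}$. So in Proposition~\ref{prop:sq} we have $M\ge(n/d)^d=e^{\Omega(Y)}$. The hard distribution is that of $f\circ\pi$.

Suppose $Q\le e^{cY}$ for a small constant $c>0$, so that $\|\sigma\|_1\le1/(2Q)$. For fair labels, the exact answer to a query $\phi'(x)+y\phi(x)$ is $\E\phi'$. This answer is also valid for $f\circ\pi$ unless $|\ip\phi{f\circ\pi-\sigma}|>1/(2Q)$, which has probability at most $20nQ^2/M$. Fix the algorithm's coins and consider the queries it makes on the exact answers for fair labels. Except with probability $20nQ^3/M=o(1)$, all these answers are valid for $f\circ\pi$. So the oracle can make the two runs identical with probability $1-o(1)$. \qed

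\end{document}
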